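# The minimal penalty and the slope heuristics for clustering categorical multivariate data

Claude

*Autonomous unpublished manuscript*

**Abstract.** This article studies the slope heuristics for latent class models, where it is used to choose the number of clusters and the relevant variables. We consider $n$ observations of $L$ categorical variables, with $(\ln n)^3\lesssim L\le n^{1-\gamma}$ and a bounded number of clusters. We prove that penalized maximum likelihood has a minimal penalty, equal to $\lambda_n/n$ per parameter, where $\lambda_n=\frac12(\ln\ln n+\ln\ln\ln n)$. Above this value an oracle inequality holds for every distribution of the data. Below it the selected dimension explodes. For separated clusters, the selected number of clusters falls from its largest value to the true one in a window of bounded width around $\lambda_n$. The slope heuristics then finds the oracle model, and its penalty is asymptotically that of Hannan and Quinn. However, twice the minimal penalty is not optimal in general: for two weakly differentiated clusters it loses a factor of order at least $\ln\ln n$ against the oracle.

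## 1. Introduction

This article concerns the calibration of penalties in model-based clustering. The observations are vectors of categorical variables, modeled by a mixture of $K$ product distributions that differ only on a set $S$ of variables. The pair $(K,S)$ is chosen by penalized maximum likelihood.

Bontemps and Toussile (2013) proved an oracle inequality for this problem with a penalty of order $(\ln n)D/n$, where $D$ is the number of parameters. They found this penalty too heavy in practice. They kept only its shape $\lambda D/n$ and calibrated $\lambda$ by the slope heuristics of Birgé and Massart (2007). Their aim was to learn which criterion suits which sample size, and their evidence came from simulations.

The heuristics makes three claims:

1. The maximal log-likelihood of large models is linear in the dimension, with some slope $\lambda_{\min}$.
2. The selected dimension and the loss drop sharply when $\lambda$ crosses $\lambda_{\min}$.
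3. The choice $\lambda=2\lambda_{\min}$ performs like the best model.

Such claims have been proved for least-squares regression (Birgé and Massart, 2007; Arlot and Massart, 2009), least-squares density estimation (Lerasle, 2012) and maximum likelihood histograms (Saumard, 2010). For model-based clustering they are conjectural; see Arlot (2019a, Section 8.3.2) and Arlot (2019b). The available oracle inequalities, such as those of Maugis and Michel (2011) and Derman and Le Pennec (2017), give sufficient penalties only. The obstacle is that an overfitted mixture is singular, so its likelihood has no quadratic expansion.

We settle the three claims for latent class models with many variables and a bounded number of clusters. The first two hold, with

$$\lambda_{\min}\approx\lambda_n:=\tfrac12\ln\ln n+\tfrac12\ln\ln\ln n .$$

The jump in dimension requires no separation between the clusters. With separation we obtain the slope up to a bounded term, and the exact order of the loss of every overfitted estimator. The third claim holds for separated clusters and is false in general.

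Iterated logarithms have appeared in mixture problems before. Hartigan (1985) conjectured the rate $\ln\ln n$ for the likelihood ratio of a two-component normal mixture on the line; see Bickel and Chernoff (1993) and Liu and Shao (2004). Our lower bound is a high-dimensional form of his phenomenon. Gassiat and van Handel (2013) showed that $\ln\ln n$ is the smallest order of a strongly consistent penalty for location mixtures of fixed dimension. Their result reflects the law of the iterated logarithm, whereas ours holds with high probability at each large sample size. Gassiat and Naulet (2026) review recent work on order estimation and give optimal rates for a spectral estimator in Gaussian mixtures. To our knowledge, no earlier work locates the minimal penalty of the slope heuristics in a mixture model.

Section 2 describes the models. Section 3 states the main results and derives them from two bounds on the likelihood. Section 4 draws the consequences for the slope heuristics. The Appendices prove the two bounds and the counterexample.

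## 2. Models and methods

### 2.1. Framework

We observe iid copies $X_1,\dots,X_n$ of $X=(X^l)_{1\le l\le L}$, with law $P_0$, where $X^l\in\{1,\dots,A_l\}$ and $A_l\ge2$. Put

$$d_S=\sum_{l\in S}(A_l-1),\qquad d=\sum_{l=1}^L(A_l-1).$$

A *profile* is a family $\alpha=(\alpha_l)_l$ of probability vectors $\alpha_l=(\alpha_{lj})_{j\le A_l}$. It defines the product density $f_\alpha(x)=\prod_l\alpha_{l,x^l}$.

As in Bontemps and Toussile (2013), all frequencies are at least some threshold $\varepsilon>0$. The model $\mathcal M_{(K,S)}$ consists of the mixtures $\sum_{k\le K}\pi_kf_{\alpha_k}$ whose profiles satisfy this constraint and agree outside $S$. The weights are unrestricted. Its dimension is

$$D_{(K,S)}=K-1+Kd_S+(d-d_S).$$

The collection $\mathcal C$ consists of $(1,\emptyset)$ and the pairs with $2\le K\le K_{\max}$ and $S\ne\emptyset$. When $S$ contains all the variables we write $\mathcal M_K$ and $D_K=K(d+1)-1$.

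Throughout, $\varepsilon>0$, $\gamma\in(0,1)$ and $K_{\max}\ge2$ are fixed, and

$$2\varepsilon\max_lA_l\le1,\qquad\gamma(\ln n)^3\le L\le n^{1-\gamma}.\tag{1}$$

In particular $d\asymp L$. We write $|\cdot|$ for the Euclidean norm. A mixture of $K_0\le K_{\max}$ components is called

- *interior* if all its frequencies are at least $2\varepsilon$;
- *separated* if its weights are at least $\gamma$ and its profiles satisfy $|\alpha_k-\alpha_{k'}|^2\ge400\ln n$ for $k\ne k'$.

The condition on the profiles holds for large $n$ when any two clusters differ by a fixed amount on a fixed fraction of the variables. A single product distribution is separated.

### 2.2. Model selection through penalization

Let $\widehat P_m$ be a maximum likelihood estimator in $\mathcal M_m$. With lower-case letters for densities, put

$$\Lambda_Q(P)=\sum_{i=1}^n\ln\frac{p(X_i)}{q(X_i)},\qquad\Lambda_m=\Lambda_{P_0}(\widehat P_m).$$

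The penalty $\lambda D_m/n$ selects a maximizer $\widehat m(\lambda)$ of $\Lambda_m-\lambda D_m$ over $\mathcal C$. When only the number of clusters is selected, $\widehat K(\lambda)$ denotes a maximizer of $\Lambda_K-\lambda D_K$ over $K\le K_{\max}$. AIC corresponds to $\lambda=1$, BIC to $\lambda=\frac12\ln n$, and the criterion of Hannan and Quinn (1979) to $\lambda=\ln\ln n$.

The loss is the squared Hellinger distance $h^2(P,Q)=\sum_x(\sqrt p-\sqrt q)^2$. It is at most the Kullback–Leibler divergence $\mathrm{KL}(P,Q)$.

### 2.3. Conventions and standard inequalities

Positive constants $c,C$ depend only on $(\varepsilon,\gamma,K_{\max})$ and may change from line to line. All statements are for $n\ge n_0(\varepsilon,\gamma,K_{\max})$. We set

$$R=\ln n,\qquad\xi_n=1/\ln R,\qquad\text{so that}\quad\lambda_n=\tfrac12\ln(R/\xi_n).$$

For profiles with frequencies at least $\varepsilon/2$, multiplying over the variables gives

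$$\sum_x\sqrt{f_\alpha f_{\alpha'}}\le e^{-|\alpha-\alpha'|^2/8},\qquad\sum_x\frac{f_\alpha^2}{f_{\alpha'}}\le e^{2|\alpha-\alpha'|^2/\varepsilon}.\tag{2}$$

Let $\mathbf e(x)=(\mathbf 1_{x^l=j})_{l,j}$ and let $v$ be a unit vector. Under $f_\alpha$, the variable $\langle v,\mathbf e(X)-\alpha\rangle$ is centered and has variance at most 1. By Hoeffding's inequality it is at least $t>0$ with probability at most $e^{-t^2}$.

We use the variational inequality

$$\mathbb E_\nu g\le\mathrm{KL}(\nu,\mu)+\ln\mathbb E_\mu e^g.\tag{3}$$

We also use Talagrand's inequality (Bousquet, 2002; Klein and Rio, 2005). Let $Y=\sup_g\sum_ig(X_i)$, over a countable family of centered functions with $|g|\le\kappa$ and $n\mathbb Eg^2\le v$. Then, for $t>0$,

$$\mathbb P\Big(|Y-\mathbb EY|>C\sqrt{(v+\kappa\mathbb EY)t}+C\kappa t\Big)\le2e^{-t}.\tag{4}$$

Finally, *rounding* a probability vector $\pi$ of bounded length means replacing it by the probability vector $\pi'$ proportional to $(\lfloor n^2\pi_j\rfloor+1)_j$. Then $\pi\le(1+C/n^2)\pi'$, and $\pi'$ takes at most $e^{CR}$ values.

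## 3. The minimal penalty

### 3.1. Main results

The first result concerns the joint selection of $K$ and $S$. It assumes nothing about separation.

**Theorem 1.**

(i) Let $\xi\in[\xi_n,1/20]$ and $\lambda\ge\lambda_n/(1-\xi)$. For every distribution $P_0$,

$$\mathbb E_{P_0}h^2\big(P_0,\widehat P_{\widehat m(\lambda)}\big)\le\frac{25}{\xi}\inf_{m\in\mathcal C}\Big\{\inf_{Q\in\mathcal M_m}\mathrm{KL}(P_0,Q)+\frac{\lambda D_m}n\Big\}.$$

(ii) Let $P_0\in\mathcal M_{K_0}$ be interior. With probability at least $1-Ce^{-L/\lambda_n}$,

$$D_{\widehat m(\lambda)}\ge D_{K_{\max}}-\frac{4\lambda_n}{\lambda_n-\lambda}D_{K_0}\quad\text{for all }0\le\lambda<\lambda_n,$$

$$D_{\widehat m(\lambda)}\le\frac{4\lambda}{\lambda-\lambda_n}D_{K_0}\quad\text{for all }\lambda>\lambda_n.$$

The second result describes the transition in the number of clusters more precisely.

**Theorem 2.** Let $P_0\in\mathcal M_{K_0}$ be interior, with $K_0<K_{\max}$. The following statements hold with probability at least $1-Ce^{-L/\lambda_n}$.

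(i) $\widehat K(\lambda)=K_{\max}$ for all $0\le\lambda\le\lambda_n-C$.

If $P_0$ is also separated, then:

(ii) $|\Lambda_K-\lambda_n(D_K-D_{K_0})|\le Cd$ for $K_0\le K\le K_{\max}$.

(iii) $\widehat K(\lambda)=K_0$ for all $\lambda_n+C\le\lambda\le\ln n$.

(iv) $h^2(P_0,\widehat P_K)\ge c$ for $K<K_0$, $\;h^2(P_0,\widehat P_{K_0})\le Cd/n$, and

$$c\,\frac{\lambda_nd}n\le h^2(P_0,\widehat P_K)\le C\,\frac{\lambda_nd}n\qquad\text{for }K_0<K\le K_{\max}.$$

Some comments are in order.

- In a regular model a superfluous parameter raises the log-likelihood by $1/2$ on average. Here a parameter of a superfluous cluster raises it by $\lambda_n+O(1)$. Hence AIC, and any fixed multiple of its penalty, selects $K_{\max}$.
- Theorem 1(i) lowers the penalty of Bontemps and Toussile (2013) from an unspecified multiple of $\ln n$ to $\lambda_n/(1-\xi)$. Part (ii), which is informative when $K_{\max}/K_0$ is large, shows that $\lambda_n$ is the threshold.
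- The value of $\lambda_n$ has a simple interpretation. A spurious profile can lie anywhere within a distance of order $\sqrt R$ from a true one. The likelihood distinguishes positions at distance $\sqrt{\xi_n}$. This gives about $(R/\xi_n)^{d/2}=e^{\lambda_nd}$ candidates.
- The term $\ln\ln\ln n$ matters in the proof. The lower bound on the loss in Theorem 2(iv) uses the fact that the error in (ii) is only $O(d)$.

### 3.2. A general tool for bounding a maximum

A mixture density is linear in the frequencies of any single variable. The likelihood is therefore regular in each block of parameters, although it is singular as a whole. The next theorem bounds the maximum of a function by an integral, using only its behavior in one block at a time. The proof adapts entropy tensorization and Herbst's argument (see Boucheron, Lugosi and Massart, 2013) to Gibbs posteriors, as used by Zhang (2006) and Catoni (2007).

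Let $\mathcal Y=\prod_{l\le L}\mathcal Y_l$ be a product of Euclidean affine spaces. A *form* is a function $V(y)=\sum_lV_l(y_l)$, where each $V_l\ge0$ is a quadratic polynomial with positive definite quadratic part $J_{V,l}$. Let $\Pi_V$ denote the Gaussian distribution, and also its density, proportional to $e^{-V}$.

**Theorem 3.** Assume that $\dim\mathcal Y_l\le C_0$ and $1\le R^3\le C_0L$. Let $\mathcal V$ be a family of at most $e^{C_0R^2}$ forms, and let $W_0$ be a form. There is a probability $\Pi$, depending only on $\mathcal V$, $W_0$ and $R$, with the following property. Let $F:\mathcal Y\to\mathbb R$ be continuous and attain its maximum, let $\mathcal K$ be measurable, and suppose that:

**(H1)** $\ln\int e^{\beta(F-\max F)}d\Pi_{W_0}\ge-C_0L(R+\ln\beta)$ for all $\beta\ge1$.

**(H2)** For each $y$ there are $V\in\mathcal V$ and positive semidefinite matrices $H_l$ such that

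$$F(y+z)+F(y-z)\ge2F(y)-2\sqrt{z^\top H_lz}$$

whenever $z$ moves only block $l$ and $z^\top H_lz\le1$, and such that

$$V(y)+\tfrac12\sum_l\ln\det\big(I+H_lJ_{V,l}^{-1}\big)\le\mathcal K(y).$$

Then for every real $\mathcal K_0$, with $C$ depending only on $C_0$,

$$\max F\le\mathcal K_0+CL+\ln\int\exp\Big\{F+\tfrac{21}{20}(\mathcal K-\mathcal K_0)_+\Big\}d\Pi.$$

*Proof.* Put $\eta=1/20$ and $M=\lceil R\rceil$. Define

$$\Omega_0=\{W_0\},\qquad\Omega_{j+1}=\Omega_j\cup\{(V+W)/2:V\in\mathcal V,\ W\in\Omega_j\}.$$

Then $|\Omega_M|\le e^{CL}$. Let $\Pi$ be the average of $\Pi_W$ over $\Omega_M$. It suffices to prove $\max F\le\mathcal K_0+\mathcal I+CL$, where

$$\mathcal I=\max_{W\in\Omega_M}\ln\int e^{F+(1+\eta)(\mathcal K-\mathcal K_0)_+}d\Pi_W.$$

We may assume that $\mathcal I$ is finite.

For $\beta\ge1$ let $Z_j(\beta)=\max_{W\in\Omega_j}\ln\int e^{\beta F}d\Pi_W$. Fix $j<M$ and a maximizing $W$. Let $\nu$ be the density proportional to $e^{\beta F}\Pi_W$, and let $\nu_l$ be the conditional density of block $l$ given the other blocks.

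Fix $y$ and take $V,H_l$ from (H2). On the ellipsoid $z^\top(\beta^2H_l+J_{W,l})z\le1$ we have $\sqrt{\nu_l(y+z)\nu_l(y-z)}\ge e^{-2}\nu_l(y)$. The left side has integral at most 1 in $z$. Hence

$$\nu_l(y)\le C\det(\beta^2H_l+J_{W,l})^{1/2}.$$

Write $H,J_V,J_W$ for the block-diagonal matrices, and put

$$W^\circ=W-\min W,\qquad\Delta=\tfrac12\ln\frac{\det(J_V+J_W)}{\det J_W}\ge0.$$

Since $\det(H+J_W)\le\det(J_V+J_W)\det(I+HJ_V^{-1})$,

$$\sum_l\ln\nu_l(y)-\ln\Pi_W(y)\le\mathcal K(y)+\Delta+W^\circ(y)-V(y)+CL\ln(e\beta).$$

Since $\min(V+W)\ge\min W$,

$$\ln\frac{\Pi_{(V+W)/2}(y)}{\Pi_W(y)}\ge\Delta+\frac{W^\circ(y)-V(y)}2-CL.$$

Therefore, for every $y$,

$$\sum_l\ln\nu_l(y)-\ln\Pi_W(y)\le\mathcal K(y)+2\ln\sum_{V\in\mathcal V}\frac{\Pi_{(V+W)/2}(y)}{\Pi_W(y)}+CL\ln(e\beta).$$

Conditioning decreases entropy, so the chain rule gives $\mathbb E_\nu\ln\nu\le\sum_l\mathbb E_\nu\ln\nu_l$. Integrating the last display and applying Jensen's inequality, we obtain

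$$\mathrm{KL}(\nu,\Pi_W)\le\mathbb E_\nu\mathcal K+r_j,\qquad r_j=2(Z_{j+1}-Z_j)+CL\ln(e\beta).\tag{5}$$

The function $\Phi_j=Z_j/\beta$ is a maximum of finitely many smooth functions. For almost every $\beta$, differentiation gives $\mathrm{KL}(\nu,\Pi_W)=\beta^2\Phi_j'$ and $\mathbb E_\nu F=\Phi_j+\beta\Phi_j'$. By (3),

$$\mathbb E_\nu F+(1+\eta)(\mathbb E_\nu\mathcal K-\mathcal K_0)\le\mathrm{KL}(\nu,\Pi_W)+\mathcal I.$$

Together with (5), this yields

$$\Phi_j+\beta(1+\eta\beta)\Phi_j'\le\mathcal I+(1+\eta)(\mathcal K_0+r_j).$$

Now average over $j<M$. The differences $Z_{j+1}-Z_j$ telescope, and $Z_M-Z_0\le C_0L(R+\ln\beta)$ by (H1). So the average $\Phi$ satisfies

$$\Phi+\beta(1+\eta\beta)\Phi'\le\mathcal I+(1+\eta)\mathcal K_0+CL\ln(e\beta).$$

The left side equals $(g\Phi)'/g'$ for $g(\beta)=\eta\beta/(1+\eta\beta)$. Moreover $\Phi(1)\le\mathcal I$, and $\Phi(\beta)\to\max F$ by (H1). Multiplying by $g'$ and integrating over $[1,\infty)$ gives $\max F\le\mathcal I+\mathcal K_0+CL$. ∎

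### 3.3. Proof of Theorems 1 and 2

For $Q\in\mathcal M_{K_0}$, $\xi\in[\xi_n,1/20]$ and $\zeta\in[\xi_n/2,1]$, define

$$Y_K=\sup_{P\in\mathcal M_K}\big\{(1-\xi)\Lambda_Q(P)+(\xi-\zeta)nh^2(P,Q)\big\}.$$

The following upper bound is deduced from Theorem 3 in Appendix B. Its constants do not depend on $\xi$ or $\zeta$.

**Proposition 1.** Let $K,K_0\le K_{\max}$.

(a) $\mathbb E_Qe^{Y_K}\le\exp\{\frac{Kd}2\ln(R/\zeta)+CL\}$.

(b) If $Q$ is separated and $K\ge K_0$, then $Y_K\le\frac{(K-K_0)d}2\ln(R/\zeta)+CL$ with $Q$-probability at least $1-2e^{-L}$.

(c) If $Q$ is separated and $K<K_0$, then $h^2(P,Q)\ge\gamma/2$ for all $P\in\mathcal M_K$.

The matching lower bound is proved in Appendix C.

**Proposition 2.** Let $P_0\in\mathcal M_{K_0}$ be interior. With probability at least $1-Ce^{-L/\lambda_n}$, every $K<K_{\max}$ with $\Lambda_K\ge-LR$ satisfies

$$\Lambda_{K+1}\ge\Lambda_K+\lambda_nd-CL.$$

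Since $\Lambda_{K_0}\ge0$, on the same event we have

$$\Lambda_K\ge\lambda_n(D_K-D_{K_0})-CL\qquad(K_0\le K\le K_{\max}).\tag{6}$$

*Proof of Theorem 1.* Fix $m'=(K',S')$ and $Q\in\mathcal M_{m'}$, and take $\zeta=\xi/2$. For any $(K,S)$, let $Y_{K,S}$ be the variable $Y_K$ computed from the variables in $S$ and the marginal $Q_S$. We claim that

$$\mathbb E_Qe^{Y_{K,S}}\le e^{\lambda_nD_{(K,S)}+CL}.$$

If $Kd_S\ge d$, this follows from Proposition 1(a), because $|S|$ satisfies (1) with a smaller $\gamma$. Otherwise, append independent uniform binary variables until $d_S$ reaches $\lceil d/K\rceil$. This can only increase the supremum, and $K\lceil d/K\rceil\le D_{(K,S)}$. So the claim follows again.

Put $Y=\max_{K,S}(Y_{K,S}-\lambda_nD_{(K,S)})$. There are $K_{\max}2^L$ pairs, so $\mathbb E_Qe^Y\le e^{CL}$.

Let $m=(K,S)$ and $P\in\mathcal M_m$. The law $P'=Q_S\otimes P_{S^c}$ belongs to $\mathcal M_{m'}$. Thus $\Lambda_Q(P)$ is the sum of the log-likelihood ratios of the three pairs

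$$(P_S,Q_S),\qquad(P'_{S'},Q_{S'}),\qquad(P'_{S'^c},Q_{S'^c}).$$

Also $h^2(P,Q)$ is at most twice the sum of their squared Hellinger distances. Hence

$$(1-\xi)\Lambda_Q(P)+\tfrac\xi4nh^2(P,Q)\le Y_{K,S}+Y_{K',S'}+Y_{1,S'^c}\le\lambda_n(D_m+2D_{m'})+3Y.\tag{7}$$

For (i), the definition of $\widehat m$ gives $\Lambda_Q(\widehat P_{\widehat m})\ge\lambda(D_{\widehat m}-D_{m'})$. So (7) implies

$$\tfrac\xi4nh^2(\widehat P_{\widehat m},Q)\le3\lambda D_{m'}+3Y.$$

By (3), $\mathbb E_{P_0}Y\le n\mathrm{KL}(P_0,Q)+CL$, and $CL\le\lambda D_{m'}/24$ for large $n$. We conclude with $h^2(P_0,\widehat P_{\widehat m})\le2\mathrm{KL}(P_0,Q)+2h^2(\widehat P_{\widehat m},Q)$.

For (ii), apply (7) with $Q=P_0$, $\mathcal M_{m'}=\mathcal M_{K_0}$ and $\xi=\xi_n$. Since $\xi_n\lambda_n\le1$, with probability at least $1-e^{-L}$,

$$\Lambda_m\le\lambda_n(D_m+2D_{K_0})+CL\qquad\text{for all }m.$$

Comparing $\widehat m$ with $\mathcal M_{K_{\max}}$ and using (6) gives

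$$(\lambda_n-\lambda)(D_{K_{\max}}-D_{\widehat m})\le3\lambda_nD_{K_0}+CL.$$

Comparing it with $\mathcal M_{K_0}$ gives

$$(\lambda-\lambda_n)D_{\widehat m}\le(\lambda+2\lambda_n)D_{K_0}+CL.$$

Both assertions follow because $CL\le\lambda_nD_{K_0}$. ∎

*Proof of Theorem 2.* If $0\le\lambda\le\lambda_n$, then $\Lambda_{\widehat K}\ge-\lambda D_{K_0}\ge-LR$. If moreover $\lambda\le\lambda_n-C$ and $\widehat K<K_{\max}$, Proposition 2 shows that $\widehat K+1$ is strictly better. This proves (i).

Statement (ii) follows from (6) and Proposition 1(b) with $\xi=\zeta=\xi_n$.

Next take $\xi=1/20$ and $\zeta=1/40$. For $K<K_0$, Proposition 1(a,c) gives $\Lambda_K\le-cn$. Since $LR=o(n)$, this and (ii) prove (iii). For $K=K_0$, Proposition 1(b) gives $nh^2(P_0,\widehat P_{K_0})\le CL$.

For $K>K_0$, combine (6) with Proposition 1(b) for $\xi=\xi_n$. We get

$$(\xi_n-\zeta)\,nh^2(P_0,\widehat P_K)\le\tfrac{(K-K_0)d}2\ln(\xi_n/\zeta)+CL.$$

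The choice $\zeta=\xi_n/2$ gives $nh^2\le CL/\xi_n$. The choice $\zeta=C'\xi_n$, with $C'$ a large enough constant, gives $(C'-1)\xi_nnh^2\ge L$. As $1/\xi_n\asymp\lambda_n$, this completes (iv). ∎

## 4. Slope heuristics and dimension jump

The dimension jump method reads an estimate $\widehat\lambda$ of the minimal penalty from the jumps of $\lambda\mapsto\widehat K(\lambda)$. It then selects $\widehat K(2\widehat\lambda)$. Its variants use the largest jump, or the first jump below a given dimension. To cover both, we let $\widehat\lambda$ be any jump location in $[0,\ln n)$.

### 4.1. Separated clusters

**Corollary 1.** Let $P_0$ be interior and separated, with $K_0<K_{\max}$ components. With probability at least $1-Ce^{-L/\lambda_n}$,

$$|2\widehat\lambda-\ln\ln n-\ln\ln\ln n|\le C,\qquad\widehat K(2\widehat\lambda)=K_0,$$

and $K_0$ is the unique minimizer of $K\mapsto h^2(P_0,\widehat P_K)$.

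*Proof.* By Theorem 2(i,iii), there is a jump in $[0,\ln n)$, and all such jumps lie within $C$ of $\lambda_n$. The rest follows from Theorem 2(iii,iv). ∎

By Theorem 2(ii), the same conclusion holds if $\widehat\lambda$ is the least-squares slope of $\Lambda_K$ against $D_K$ over two or more values $K\ge K_0$.

### 4.2. Weakly differentiated clusters

Without separation, doubling the minimal penalty can discard a cluster that maximum likelihood estimates well. Take binary variables with values $\pm1$, so that $d=L$. Let $g_\mu$ be the product distribution with mean vector $\mu$.

**Theorem 4.** Assume also that $\varepsilon\le1/5$ and $L\le n^{1/6}$. Let

$$P_0=\tfrac12g_{(\theta,\dots,\theta)}+\tfrac12g_{(-\theta,\dots,-\theta)},\qquad\binom L2\theta^4=\frac{3\lambda_nL}n.$$

With probability tending to one, $\widehat K(\lambda)=1$ for all $\lambda\ge1.8\lambda_n$, we have $\widehat K(2\widehat\lambda)=1$, and

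$$h^2\big(P_0,\widehat P_{\widehat K(2\widehat\lambda)}\big)\ge c\,\frac{L\ln\ln n}n,\qquad h^2(P_0,\widehat P_2)\le C\,\frac Ln.$$

The proof is in Appendix D. Thus no constant bounds the ratio between the loss of the slope heuristics and the loss of the oracle.

## 5. Conclusion

For latent class models in the range (1), the minimal penalty exists and grows with the sample size as $\lambda_n$. It lies strictly between AIC and BIC in order of magnitude. This explains why calibration is needed, and it justifies the slope heuristics for separated clusters. The factor 2 is not optimal in general.

The results have limits. They concern exact maximizers of the likelihood, a fixed $K_{\max}$ and a fixed threshold $\varepsilon$. They do not cover the diploid model of Bontemps and Toussile (2013), whose density is quadratic in each block. Finally, the bounded term in the slope is not identified, and $\lambda_n$ grows very slowly. The formula is therefore no substitute for calibration at practical sample sizes.

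## Appendix A. An inequality for mixtures of products

The next lemma plays the role of the inequality of Jiang and Zhang (2009) between empirical Bayes regret and Hellinger distance. Its first step quantifies the fact that few variables determine a mixture of products; see Chen and Moitra (2019) and Gordon and Schulman (2022). What matters here is the linear dependence on $\rho$.

**Lemma 1.** Let $f_a=f_{\alpha_a}$, $1\le a\le N\le2K_{\max}$, have frequencies at least $\varepsilon/2$, and let $w_a>0$. Suppose that $\delta_a=\alpha_a-\alpha_1$ satisfies $|\delta_a|^2\le\rho$ for all $a$, where $\rho\ge1$. For $t\in\mathbb R^N$ put

$$u_t=\sum_at_aw_af_a,\qquad\bar p=\sum_aw_af_a,\qquad\|t\|^2=\sum_x\frac{u_t^2}{\bar p}.$$

There is a set $E$ of at most $C$ variables such that, for all $t$,

$$\sum_{l\notin E}\sum_j\big\|(t_a\delta_{alj})_a\big\|^2\le C\rho\|t\|^2.$$

*Proof.* Write $t^{lj}=(t_a\delta_{alj})_a$. For a set $I$ of variables, a superscript $-I$ means that these variables have been summed out. Let $\|t\|_I^2=\sum(u_t^{-I})^2/\bar p^{-I}$. By Cauchy–Schwarz, this seminorm decreases as $I$ grows.

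Put $\rho(I)=\sum_{l\in I}\sum_a|\delta_{al}|^2$, and call $I$ *light* if $\rho(I)\le2N$. Singletons are light.

*Step 1.* If $I_0,\dots,I_N$ are disjoint and $I_1,\dots,I_N$ are light, then

$$\|t\|_{I_0}\le C\max_{1\le a\le N}\|t\|_{I_0\cup I_a}.\tag{8}$$

After deleting the variables in $I_0$, we may assume $I_0=\emptyset$. Let $\mathsf E_a$ be the operator that sums out the variables in $I_a$ and then multiplies by the marginal of $f_a$ on $I_a$. These operators commute, and $\mathsf E_af_a=f_a$. Hence

$$\prod_a(1-\mathsf E_a)u_t=0.$$

Expanding the product expresses $u_t$ as a signed sum of $2^N-1$ functions $u_t^{-I}\otimes g$. Here $I$ is the union of one or more sets $I_a$, and $g$ is a product distribution on $I$. The profile of $g$ is at bounded distance from that of each $f_a$ restricted to $I$.

The conditional law $\bar p(x^I\mid x^{-I})$ is a mixture of these restrictions. By convexity and (2), $\sum_{x^I}g^2/\bar p(x^I\mid x^{-I})\le C$. So each function $u_t^{-I}\otimes g$ has norm at most $C\|t\|_I$ in $\ell^2(1/\bar p)$. This proves (8).

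*Step 2.* By (8), each $t$ with $\|t\|=1$ satisfies $\|t\|_{\{l\}}\ge c_0$ for all but $N-1$ variables $l$. Take a $c_0/2$-net of the unit sphere of $\|\cdot\|$, of bounded cardinality. Let $E$ collect the exceptional variables of its points. Since $\|\cdot\|_{\{l\}}\le\|\cdot\|$,

$$\|t\|\le C\|t\|_{\{l\}}\qquad\text{for all }t\text{ and all }l\notin E.\tag{9}$$

*Step 3.* For every set $I$,

$$\sum_{l\in I}\sum_j\|t^{lj}\|_I^2\le(1+\rho(I))\|t\|^2.\tag{10}$$

Indeed, fix $x^{-I}$. The vector $(u^{-I}_{t^{lj}})_{l\in I,j}$ equals $\sum_{x^I}u_t(x)(\mathbf e(x)-\alpha_1)_I$. For a unit vector $v$, the second moment of $\langle v,(\mathbf e(x)-\alpha_1)_I\rangle$ under $\bar p(\cdot\mid x^{-I})$ is at most $1+\rho(I)$. By Cauchy–Schwarz, the squared norm of our vector is at most

$$(1+\rho(I))\,\bar p^{-I}\sum_{x^I}u_t^2/\bar p.$$

Divide by $\bar p^{-I}$ and sum over $x^{-I}$ to get (10).

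*Step 4.* Color the variables independently and uniformly with $B=\lceil\rho\rceil+4N$ colors. Let $I(l)$ be the color class of $l$.

Fix $l$, $j$ and the colors of the other variables. Among the $B$ classes that these variables form, at most $\rho/2$ are not light. By (8), all but $N-1$ of the light classes $I$ satisfy $\|t^{lj}\|_{\{l\}}\le C\|t^{lj}\|_{\{l\}\cup I}$. At least half of the possible colors of $l$ thus have this property, and

$$\|t^{lj}\|_{\{l\}}^2\le C\,\mathbb E\|t^{lj}\|_{I(l)}^2.$$

Sum over $l\notin E$ and $j$, and use (9) and (10). The total is at most $C(B+N\rho)\|t\|^2$. ∎

## Appendix B. Upper bound on the likelihood

Fix $Q\in\mathcal M_{K_0}$, written with positive weights. We call its components *true*, and those of $P\in\mathcal M_K$ *fitted*. The index $k$ denotes a fitted component, and $a$ a component of either kind.

### B.1. An extended parametrization

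Rounding the weights lowers the supremum $Y_K$ by at most $C$. At the price of a factor $e^{CR}$ in $\mathbb E_Qe^{Y_K}$, we may therefore fix positive weights $\pi$.

To remove the boundary of the parameter set, let each $y_{kl}$ range over all vectors of $\mathbb R^{A_l}$ with sum 1. Block $l$ of $y$ is $y_l=(y_{kl})_k$. Let $\alpha_{kl}$ be the Euclidean projection of $y_{kl}$ on the probability vectors with entries at least $\varepsilon/2$. Put

$$f_k=f_{\alpha_k},\qquad w_k=\pi_ke^{-|y_k-\alpha_k|^2},\qquad p=\sum_kw_kf_k,\qquad T=L+n\Big(2-2\sum_x\sqrt{pq}\Big).$$

Then $P$ has mass at most 1. On the original model, $T=L+nh^2(P,Q)$ and $|y|^2\le KL$. With $\Lambda=\Lambda_Q(P)$, it suffices to bound the maximum of

$$F(y)=(1-\xi)\Lambda+(\xi-\zeta)T-|y|^2.$$

For a true component $a$, let $w_a$ be its weight, $y_a=\alpha_a$ its profile and $f_a$ its density. Put $\sigma_a=1$ for fitted components and $\sigma_a=-1$ for true ones.

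Join two components by an edge if at least one is true and $|y_a-y_{a'}|^2\le64R$. An isolated fitted component is called *remote*. The other connected components of this graph are called *groups*.

If $a$ lies in a group, let $a^*$ be the first true component of that group. If $k$ is remote, let $k^*$ be a nearest true component. Put $\delta_a=y_a-\alpha_{a^*}$. For a group $G$, let $p_G$ and $q_G$ be the sums of $w_af_a$ over its fitted and its true members. Let $\|\cdot\|_G$ be the seminorm of Lemma 1 for the members of $G$.

By (2), for $k$ fitted and $a$ true,

$$\sum_x\sqrt{w_kf_kf_a}\le e^{-|y_k-\alpha_a|^2/16}.\tag{11}$$

It follows that $\sum_x\sqrt{pq}\le\sum_G\sum_x\sqrt{p_Gq_G}+Cn^{-4}$. Therefore

$$\sum_G\sum_x(\sqrt{p_G}-\sqrt{q_G})^2+\sum_{k\text{ remote}}w_k\le\frac Tn,\qquad\sum_G\|\sigma\|_G^2\le\frac{2T}n.\tag{12}$$

Call a group *heavy* if $p_G$ has mass at least $\gamma/2$. Let $s$ be the number of heavy groups, and $K'$ the number of fitted components that are not remote. Put

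$$\rho=1+\max_{a\text{ in a group}}|\alpha_a-\alpha_{a^*}|^2,\qquad m_G=\sum_{a\in G}\sigma_aw_a(\alpha_a-\alpha_{a^*}),\qquad U=L+n\sum_G|m_G|^2.$$

Then $\rho\le CR$. For a unit vector $v$ and $a\in G$, Cauchy–Schwarz gives

$$\langle v,m_G\rangle^2\le\|\sigma\|_G^2\sum_x(p_G+q_G)\langle v,\mathbf e(x)-\alpha_{a^*}\rangle^2.\tag{13}$$

In particular $U\le C\rho T$.

### B.2. The main estimate

**Lemma 2.** There is a constant $C_1$ such that, with

$$\mathcal K_1=\frac{(K'-s)d}2\ln\frac{\rho T}L+\frac{sd}2\ln\frac UL+C_1(K-K')L\ln\frac1\xi,$$

every event $\mathcal E$ and every $\mathcal K_0\ge0$ satisfy

$$\mathbb E_Q\big[\mathbf 1_{\mathcal E}e^{Y_K}\big]\le e^{\mathcal K_0+CL}\sup_{\pi,y}\Big[\exp\Big\{\tfrac{21}{20}(\mathcal K_1-\mathcal K_0)_+-\zeta T\Big\}\,P^{\otimes n}(\mathcal E)^{17/20}\Big].\tag{14}$$

At points with $T>LR$, the expression in square brackets on the right is at most 1.

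*Proof.* We apply Theorem 3 for each sample.

*Step 1: the forms.* Let $W_0=|y|^2/n^2$. We have $F\le CnL-|y|^2$ everywhere, and $F\ge-CnL$ on the original model. So $F$ has a maximizer with $|y|\le n$. On the unit ball around it, $F$ is $Cn^2$-Lipschitz. Integrating over the ball of radius $1/(\beta n^2)$ gives (H1).

Let $\mathcal V$ consist of the forms

$$V(y)=\frac{|y|^2}{10}+\sum_{l\notin E}\sum_j\mathcal Q\big((y_{alj})_a\big).\tag{15}$$

Here $|E|\le CR$, and $\mathcal Q$ is a positive semidefinite quadratic form whose matrix has entries in $n^{-1}\mathbb Z\cap[-Cn,Cn]$. This family has at most $e^{CR^2}$ members and does not depend on the sample. Neither does the resulting $\Pi$.

Now fix $y$. Call $k$ *outer at $l$* if $|\delta_{kl}|>\varepsilon/4$. Let $E$ consist of the exceptional variables of Lemma 1 for all the groups, and of the variables at which some non-remote component is outer. Then $|E|\le CR$. Outside $E$, we have $y_{al}=\alpha_{al}$ for all members of groups.

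With $\tilde t_a=t_a-t_{a^*}$ and $\sigma\tilde t=(\sigma_a\tilde t_a)_a$, define

$$\mathcal Q_0(t)=\frac L{\rho T}\Big(n\sum_G\|\sigma\tilde t\|_G^2+T\sum_{k\text{ not remote}}\tilde t_k^2\Big)+\frac{nL}U\sum_{G\text{ heavy}}\Big(\sum_{a\in G}\sigma_aw_a\tilde t_a\Big)^2+\sum_{k\text{ remote}}\frac{L\,\tilde t_k^2}{|\delta_k|^2}.$$

Lemma 1 and (12) give $\sum_{l\notin E}\sum_j\mathcal Q_0((y_{alj})_a)\le CL$. Choose an admissible $\mathcal Q$ with $\mathcal Q_0\preceq\mathcal Q\preceq\mathcal Q_0+CI/n$. The form (15) then satisfies

$$V(y)\le CL+|y|^2/9.\tag{16}$$

*Step 2: second differences.* Put

$$\tau_k=\frac{w_kf_k}p,\qquad\tau_k^l=\frac{w_kf_k^{-l}}{p^{-l}}\le C\tau_k,$$

where the superscript $-l$ means that variable $l$ is summed out. Let $\omega$ be the sum of $n\sqrt{pq}$ and of the unit masses at $X_1,\dots,X_n$. Put $N_k=1+\int\tau_k\,d\omega$.

Let $z=(z_k)_k$ move block $l$. Suppose that $|z|$, and $|\delta_{kl}|^2|z_k|$ for outer $k$, are below a small constant. If $k$ is not outer, $w_kf_k$ changes linearly. If $k$ is outer, $\ln(w_kf_k)$ changes by at most $C|\delta_{kl}|^2|z_k|$. Thus $p_{y\pm z}/p_y=1\pm\varphi+\chi_\pm$, where

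$$\varphi=\frac{p^{-l}}p\sum_{k\text{ not outer}}\tau_k^lz_{k,x^l},\qquad|\chi_\pm|\le C\sum_{k\text{ outer}}\tau_k|\delta_{kl}|^2|z_k|.$$

Expanding the logarithm and the square root gives

$$2F(y)-F(y+z)-F(y-z)\le C\Big(\int\varphi^2d\omega+\sum_{k\text{ outer}}N_k|\delta_{kl}|^2|z_k|+|z|^2\Big).$$

Below, a $K\times K$ matrix acts on block $l$ by acting on each vector $(z_{kj})_k$. Its determinant on the block is its usual determinant raised to the power $A_l-1$.

Let $\tau^l$ be the vector of the $\tau_k^l$ for non-remote $k$, and put $\Gamma_l=\int\tau^l(\tau^l)^\top d\omega$. The first condition in (H2) holds with

$$H_l=C\,\mathrm{diag}\Big(\Gamma_l+I,\ \big(N_k+N_k^2|\delta_{kl}|^4\big)_{k\text{ remote}}\Big)\qquad(l\notin E),$$

and with $H_l=Cn^2(1+|y_l|^4)I$ for $l\in E$. The variables in $E$ contribute at most $CR^2+|y|^2/10$ to the determinant term of (H2).

For $l\notin E$, the matrix $J_{V,l}$ dominates a block-diagonal matrix. Its remote entries are $L/|\delta_k|^2+1/10$. Its non-remote block $J$ is given by

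$$t^\top Jt=\frac L{\rho T}\,t^\top Bt+\frac{nL}U\sum_{G\text{ heavy}}\Big(\sum_{k\in G}w_kt_k\Big)^2,\qquad t^\top Bt=n\sum_G\|t\|_G^2+T|t|^2.$$

Here the true coordinates of $t$ are set to zero. Cauchy–Schwarz gives $J\preceq3B$.

*Step 3: non-remote components.* The matrix $B$ is block diagonal over the groups. Let $G$ be heavy and let $w=(w_k)_{k\in G}$. Then

$$w^\top B_G^{-1}w\ge\frac{(w^\top\mathbf 1)^2}{\mathbf 1^\top B_G\mathbf 1}\ge\frac cn.$$

The determinant formula for a rank-one update therefore gives

$$\frac{\det B}{\det J}\le C\Big(\frac{\rho T}L\Big)^{K'-s}\Big(\frac UL\Big)^s.\tag{17}$$

Next, for any $t$, Cauchy–Schwarz gives the first inequality in

$$n\sum_xp\,\langle t,\tau^l\rangle^2\le Cn\sum_G\sum_x\frac{\big(\sum_{k\in G}t_kw_kf_k\big)^2}{p_G}\le C\,t^\top Bt.\tag{18}$$

Groups with no fitted member are omitted here. For the second inequality, split the sum over $x$. Where $q_G\le2p_G$, use $p_G\ge(p_G+q_G)/3$. Elsewhere the summand is at most $|t|^2p_G\le6|t|^2(\sqrt{p_G}-\sqrt{q_G})^2$, and (12) applies.

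Put $g=\sum_l(\tau^l)^\top B^{-1}\tau^l$ and $\Psi_1=\sum_ig(X_i)$. Then $0\le g\le L/T\le1$, and $n\sum_xpg\le CL$ by (18). Since $\sqrt{pq}\le2p+(\sqrt p-\sqrt q)^2$, we also have $n\sum_x\sqrt{pq}\,g\le CL$. Hence

$$\sum_l\mathrm{tr}(\Gamma_lB^{-1})\le\Psi_1+CL,\qquad\mathbb E_Qe^{\Lambda+\Psi_1}\le\Big(1+2\sum_xpg\Big)^n\le e^{CL}.\tag{19}$$

Now $J+C(\Gamma_l+I)\preceq C(1+\mathrm{tr}(\Gamma_lB^{-1}))B$. By (17), (19) and concavity of the logarithm, the non-remote contribution to the determinant term is at most

$$\frac{(K'-s)d}2\ln\frac{\rho T}L+\frac{sd}2\ln\frac UL+\frac{\Psi_1}{21}+CL.$$

*Step 4: remote components.* By concavity, a remote $k$ contributes at most

$$C\sum_l\ln\Big(1+\frac{CN_k|\delta_k|^2}L+CN_k^2|\delta_{kl}|^4\Big)\le CL\ln\Big(2+\frac{N_k|\delta_k|^2}L\Big)\le c\,\xi N_k|\delta_k|^2+C_1L\ln\frac1\xi.$$

Here $c$ can be any small constant, provided that $C_1$ is large enough. By (11), $N_k\le2+\sum_i\tau_k(X_i)$. Put

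$$\Psi_2=\frac1{32}\sum_{k\text{ remote}}|\delta_k|^2\sum_i\tau_k(X_i).$$

Then $\sum_{k\text{ remote}}N_k|\delta_k|^2\le32\Psi_2+C(|y|^2+L)$. Convexity of the exponential and (11) give

$$\mathbb E_Qe^{\Lambda/2+\Psi_2}\le\Big(\sum_x\sqrt{pq}\,\Big(1+\sum_{k\text{ remote}}\tau_ke^{|\delta_k|^2/32}\Big)\Big)^n\le\Big(\sum_x\sqrt{pq}+Cn^{-2}\Big)^n\le e^{L-T/2}.\tag{20}$$

*Step 5: integration.* By (16) and Steps 2–4, (H2) holds with

$$\mathcal K=\mathcal K_1+\Psi_1/21+\xi\Psi_2+|y|^2/2+CL.$$

Theorem 3 gives

$$e^{\max F}\le e^{\mathcal K_0+CL}\int\exp\Big\{(1-\xi)\Lambda+\frac{\Psi_1}{20}+2\xi\Psi_2+(\xi-\zeta)T+\tfrac{21}{20}(\mathcal K_1-\mathcal K_0)_+\Big\}d\Pi.$$

Apply Hölder's inequality with weights $\frac{19}{20}-2\xi$, $\frac1{20}$ and $2\xi$ to the variables $\mathbf 1_{\mathcal E}e^\Lambda$, $e^{\Lambda+\Psi_1}$ and $e^{\Lambda/2+\Psi_2}$. By (19) and (20),

$$\mathbb E_Q\big[\mathbf 1_{\mathcal E}e^{(1-\xi)\Lambda+\Psi_1/20+2\xi\Psi_2}\big]\le P^{\otimes n}(\mathcal E)^{17/20}e^{CL-\xi T}.$$

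Since $\mathcal K_1$ and $T$ do not depend on the sample, Fubini's theorem proves (14).

Finally, if $T>LR$, then $\frac{21}{20}\mathcal K_1\le CL\ln(T/L)\le\zeta T$. ∎

### B.3. Proof of Proposition 1

For large $n$ we have $C_1L\ln(1/\xi)\le\frac d2\ln R$.

(a) Take for $\mathcal E$ the whole space, and $\mathcal K_0=\frac{Kd}2\ln(R/\zeta)$. Since $U\le C\rho T$ and $\rho\le CR$,

$$\mathcal K_1-\mathcal K_0\le\tfrac{K'd}2\ln(C\zeta T/L).$$

The supremum in (14) is thus at most $e^{CL}$.

(c) Under separation, each group has exactly one true component. If $K<K_0$, some group has no fitted component. Then (12) gives $\gamma\le L/n+h^2(P,Q)$.

(b) Let $\alpha_G$ be the true profile of the group $G$. The fitted members of $G$ lie within $8\sqrt R$ of it. Partition the sample space into sets $\mathcal R_G$, according to the true profile nearest to $\mathbf e(x)$. For a unit vector $v$, put

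$$g_{G,v}(x)=\mathbf 1_{\mathcal R_G}(x)\,\phi\big(\langle v,\mathbf e(x)-\alpha_G\rangle\big),$$

where $\phi$ is the projection on $[-R,R]$. These functions depend only on $Q$.

If $x\notin\mathcal R_G$, then $\mathbf e(x)-\alpha_G$ has a coordinate at least $10\sqrt R$ in the direction of another true profile. By Hoeffding's inequality, every member of $G$ gives mass at most $Cn^{-4}$ to this event. The same bound holds for the event that $\phi$ changes its argument. With (12), we obtain for $g=g_{G,v}$

$$|\mathbb E_Qg|\le Cn^{-3},\qquad\mathbb E_Qg^2\le2,\qquad\Big|\sum_xpg-\langle v,m_G\rangle\Big|\le\frac{CRT}n.\tag{21}$$

By symmetrization and the contraction principle (Boucheron, Lugosi and Massart, 2013, Chapter 11), the expectation of $\sup_v|\sum_ig_{G,v}(X_i)|$ under $Q$ is at most $C\sqrt{nL}$. By (4), the event

$$\mathcal E=\Big\{\max_G\sup_v\Big|\sum_ig_{G,v}(X_i)\Big|\le C\sqrt{nL}\Big\}$$

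has $Q$-probability at least $1-e^{-L}$.

By Lemma 2 we need only consider points with $T\le LR$. There (12) shows that all groups are heavy, so $s=K_0$. Moreover

$$RT/n\le\sqrt{L/n},\qquad R|m_G|\le1,\qquad\sum_xpg^2\le2\mathbb E_Qg^2+2R^2T/n\le C.$$

Complete $P$ to a probability by adding a point at which $g=0$. Choose the group with the largest $|m_G|$, and take $v$ in the direction of $m_G$. If $|m_G|$ exceeds a large multiple of $\sqrt{L/n}$, then (21) and Bernstein's inequality give $P^{\otimes n}(\mathcal E)\le e^{-cn|m_G|^2}$. In all cases, $P^{\otimes n}(\mathcal E)\le e^{CL-cU}$.

With $\mathcal K_0=\frac{(K-K_0)d}2\ln(R/\zeta)$ we have

$$\mathcal K_1-\mathcal K_0\le\tfrac{(K'-K_0)d}2\ln(C\zeta T/L)+\tfrac{K_0d}2\ln(U/L).$$

The supremum in (14) is again at most $e^{CL}$. Markov's inequality concludes the proof. ∎

## Appendix C. Lower bound on the likelihood

We prove Proposition 2, writing $Q=P_0$. The argument combines a truncated second moment with concentration, a device that goes back to Frieze (1990).

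*Step 1: candidate components.* Let $f_0=f_{\alpha_0}$ be a true component of largest weight, so that $q\ge f_0/K_0$. For functions $\delta_l$ on $\{1,\dots,A_l\}$ that are centered under $\alpha_{0l}$, put

$$f_\delta(x)=f_0(x)\prod_l\big(1+\delta_l(x^l)\big).$$

Orthonormal bases in the spaces $L^2(\alpha_{0l})$ identify $\delta$ with a vector of $\mathbb R^d$.

Let $R_1=c_1R$, with $c_1$ a small constant. Let $\mathcal D$ be the set of $\delta$ whose coordinates all have absolute value in $[\sqrt{R_1/d},2\sqrt{R_1/d}]$. It is a union of $2^d$ cubes. On $\mathcal D$,

$$R_1\le|\delta|^2\le4R_1,\qquad\|\delta_l\|_\infty\le C\sqrt{R/L}\le C/R.$$

Since $Q$ is interior, $f_\delta\in\mathcal M_1$.

For each other true profile $\alpha'$, put $\vartheta_l=\ln(\alpha'_l/\alpha_{0l})$ and $\Delta=|\alpha'-\alpha_0|$. Call $\delta\in\mathcal D$ *good* if $|\sum_l\mathbb E_{\alpha_{0l}}\delta_l\vartheta_l|\le\Delta$ for every $\alpha'$. By Chebyshev's inequality, the good points fill a fraction at least $1-CR/d$ of $\mathcal D$. So at least half of the cubes have at least half of their volume made of good points.

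A Hamming ball of radius $d/4$ contains a fraction at most $e^{-d/8}$ of the sign patterns. We can therefore choose $M=\lceil R^2\rceil$ of these cubes at mutual squared distance at least $R_1$.

In the $j$th chosen cube, let $\mathcal N_j$ be a maximal $\sqrt{\xi_n}$-separated set of good points. Comparison of volumes gives

$$\big|\ln|\mathcal N_j|-\lambda_nd\big|\le CL,\qquad\#\{\delta'\in\mathcal N_j:|\delta-\delta'|^2\le z\}\le\big(1+2\sqrt{z/\xi_n}\big)^d.\tag{22}$$

*Step 2: correlations.* Let $\mu_\delta$ be the product distribution proportional to $f_\delta^2/f_0$. Its $l$th marginal has density $1+2\delta_l+O(R/L)$ with respect to $\alpha_{0l}$. Under $\mu_\delta$, for good $\delta$, the variable $\ln(f_{\alpha'}/f_0)$ thus has mean at most $-c\Delta^2+3\Delta$ and variance at most $C\Delta^2$. By Chebyshev's inequality, the set $\mathcal G=\{q\le Cf_0\}$ has $\mu_\delta$-probability at least $0.9$ for a large constant $C$. Consequently

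$$\sigma_\delta^2:=\sum_x\frac{f_\delta^2}q\asymp\prod_l(1+|\delta_l|^2).$$

For good $\delta,\delta'$, put $z=|\delta-\delta'|^2$ and $\varrho=\sum_xf_\delta f_{\delta'}/(q\sigma_\delta\sigma_{\delta'})$. We claim that, if $z\ge\xi_n$,

$$\varrho\le Ce^{-cz},\qquad\varrho\le1-c\min(z,1).\tag{23}$$

The first bound follows from

$$\varrho\le C\prod_l\frac{1+\langle\delta_l,\delta_l'\rangle}{\sqrt{(1+|\delta_l|^2)(1+|\delta_l'|^2)}}\le C\prod_l\big(1-|\delta_l-\delta'_l|^2/4\big)^{1/2}.$$

For the second, note that

$$1-\varrho^2=\min_{t>0}\sum_x\frac{(f_{\delta'}-tf_\delta)^2}{q\sigma_{\delta'}^2}\ge c\inf_{t>0}\mathbb E_{\mu_{\delta'}}\Big[\mathbf 1_{\mathcal G}\big(1-tf_\delta/f_{\delta'}\big)^2\Big].$$

Under $\mu_{\delta'}$, the variable $\ln(f_\delta/f_{\delta'})$ is a sum of independent terms bounded by $C/R$, with total variance of order $z$. Since $R\sqrt{\xi_n}\to\infty$, the Berry–Esseen theorem shows that $|\ln(tf_\delta/f_{\delta'})|\ge c\sqrt z$ with probability at least $1/2$, for every $t$. This proves (23).

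*Step 3: a second moment bound.* Put $t_n=\lambda_nd-C_2L$, with $C_2$ to be chosen. Let $\kappa=R^{-2}$, and define

$$w_\delta=\frac{\sqrt{2t_n/n}}{\sigma_\delta},\qquad u_\delta=\frac{w_\delta f_\delta}q,\qquad b_\delta=\min(u_\delta,\kappa),\qquad\Sigma_\delta=\sum_i\big(b_\delta(X_i)-\mathbb E_Qb_\delta\big).$$

Then $\mathbb E_Qu_\delta=w_\delta$, $\;n\mathbb E_Qu_\delta^2=2t_n$ and $nw_\delta^2\le t_nn^{-c}$. If $c_1$ is small enough, (1) gives

$$n\mathbb E_Qu_\delta^3\le Ct_n\sqrt{t_n/n}\;e^{CR_1}\le t_nn^{-c}.$$

It follows that

$$n\mathbb E_Q(u_\delta-b_\delta)\le\kappa t_n,\qquad\mathrm{Var}\,\Sigma_\delta=2t_n(1+O(\kappa)),\qquad\mathrm{Cov}(\Sigma_\delta,\Sigma_{\delta'})\le2t_n\varrho.\tag{24}$$

For a centered function with $|g|\le2\kappa$, we have $\ln\mathbb E_Qe^g=\frac12(1+O(\kappa))\mathbb E_Qg^2$. In particular $\ln\mathbb Ee^{\Sigma_\delta}=t_n(1+O(\kappa))$.

Fix $j$ and set

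$$Z_\delta=\frac{e^{\Sigma_\delta}}{\mathbb Ee^{\Sigma_\delta}}\,\mathbf 1\{|\Sigma_\delta-2t_n|\le L/R\},\qquad Z=\frac1{|\mathcal N_j|}\sum_{\delta\in\mathcal N_j}Z_\delta.$$

Under the law tilted by $e^{\Sigma_\delta}$, the sum $\Sigma_\delta$ has mean $2t_n(1+O(\kappa))$ and variance at most $3t_n$. Both $\kappa t_n$ and $\sqrt{t_n}$ are $o(L/R)$. Hence $\mathbb EZ\ge1/2$.

For $t\in[0,1]$, the truncation and (24) give

$$\ln\mathbb E Z_\delta Z_{\delta'}\le4(1-t)t_n+2t^2(1+\varrho)t_n-2t_n+CL/R.$$

With $t=1/(1+\varrho)$, the right side is $2t_n\varrho/(1+\varrho)+CL/R$. For fixed $\delta$, we sum $e^{2t_n\varrho/(1+\varrho)}$ over $\delta'\in\mathcal N_j$, using (22) and (23) in three ranges.

- For $z\le1$, each term is at most $e^{t_n-ct_nz}$. Since $t_n\xi_n\ge d/4$, these terms add up to at most $e^{t_n}\sum_{i\ge0}(1+2\sqrt{i+1})^de^{-cid}\le e^{t_n+CL}$. Here $C$ does not depend on $C_2$.
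- For $1<z\le(\ln R)^2$, they add up to at most $(C\ln R)^{2d}e^{(1-c)t_n}\le e^{t_n}$.
- For larger $z$ we have $\varrho\le\kappa$, so each term is at most $e^{L/R}$.

For $C_2$ large enough, we obtain $\mathbb EZ^2\le e^{CL/R}$. Let $\Sigma_j^*=\max_{\delta\in\mathcal N_j}\Sigma_\delta$. Then

$$\mathbb P(\Sigma_j^*\ge2t_n-L/R)\ge\frac{(\mathbb EZ)^2}{\mathbb EZ^2}\ge e^{-CL/R}.$$

Also $\mathbb E\Sigma_j^*\le\ln\sum_\delta\mathbb Ee^{\Sigma_\delta}\le Ct_n$. Inequality (4) now forces $\mathbb E\Sigma_j^*\ge2t_n-CL$. Apply (4) once more, with $t=2L/\lambda_n$. With probability at least $1-e^{-L/\lambda_n}$,

$$\Sigma_j^*\ge2t_n-CL\qquad\text{for all }j\le M.\tag{25}$$

*Step 4: adding a component to the current fit.* By Bernstein's inequality and (22), with probability at least $1-e^{-L}$, all $\delta,\delta'\in\bigcup_j\mathcal N_j$ satisfy

$$\sum_ib_\delta(X_i)b_{\delta'}(X_i)\le2t_n\varrho+C\kappa t_n.\tag{26}$$

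For a density $p$, put $\psi=(1-q/p)_+$. We use the elementary inequality

$$\sqrt t\,\exp\{(1-1/t)_+^2/10\}\le(1+t)/2\qquad(t>0),$$

which follows from $\ln\cosh(u/2)\ge\min(u^2,1)/10$. It shows that $\exp\{\frac12\Lambda_Q(P)+\frac1{10}\sum_i\psi(X_i)^2\}$ has expectation at most 1. Rounding all the parameters of $P$ lowers the exponent by at most $C$, and leaves at most $e^{CLR}$ densities. So with probability at least $1-e^{-L}$,

$$\tfrac12\Lambda_Q(P)+\tfrac1{10}\sum_i\psi(X_i)^2\le CLR\qquad\text{for all }P\in\mathcal M_{K_{\max}}.\tag{27}$$

Assume (25)–(27), and let $P=\widehat P_K$ with $\Lambda_K\ge-LR$. Then $\sum_i\psi(X_i)^2\le CLR$. Let $b_1,\dots,b_M$ be the functions $b_\delta$ at the maximizers in (25). Points of different cubes have $\varrho\le\kappa$, so (26) gives $\sum_i(\sum_jb_j(X_i))^2\le CMt_n$. By Cauchy–Schwarz, one of these maximizers $\delta$ satisfies

$$\sum_ib_\delta(X_i)\psi(X_i)\le C\sqrt{t_nLR/M}\le L.$$

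The density $p'=(p+w_\delta f_\delta)/(1+w_\delta)$ belongs to $\mathcal M_{K+1}$, and

$$\ln\frac{p'}p\ge\ln\big(1+b_\delta(1-\psi)\big)-w_\delta\ge b_\delta-w_\delta-b_\delta\psi-\frac{b_\delta^2}2.$$

Sum over the sample and use (24)–(26). The gain is at least $2t_n-t_n-CL\ge\lambda_nd-CL$. ∎

## Appendix D. Proof of Theorem 4

Write $p_0=g_0(1+u)$, where $g_0$ is the uniform distribution, and put $r^2=\mathbb E_{g_0}u^2$. Expanding the products gives $u=\theta^2\sum_{l<l'}x^lx^{l'}+u'$, where $\mathbb E_{g_0}u'=0$ and

$$r^2=(3+o(1))\frac{\lambda_nL}n,\qquad\|u'\|_\infty\le C(L\theta)^4=o(r),\qquad\|u\|_\infty=o(1).$$

Under $P_0$, the sum $\sum_i\ln(1+u(X_i))$ has mean $(\frac32+o(1))\lambda_nL$ and variance $O(\lambda_nL)$. Let $\mathcal E$ be the event that it lies in $[1.45\lambda_nL,\,1.55\lambda_nL]$. Then $\mathbb P(\mathcal E)\to1$, and $\Lambda_1\ge-1.55\lambda_nL$ on $\mathcal E$.

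We use repeatedly the inequality

$$|\mathbb E_P\phi-\mathbb E_{P'}\phi|\le2h(P,P')\sqrt{\mathbb E_{P'}\phi^2}+h^2(P,P')\|\phi\|_\infty.\tag{28}$$

It follows from $p-p'=2\sqrt{p'}(\sqrt p-\sqrt{p'})+(\sqrt p-\sqrt{p'})^2$.

*Step 1: any number of clusters.* Apply Lemma 2 with $Q=P_0$. There is a single group, and only points with $T\le LR$ matter. At these points $s=1$. Inserting $p_G\le2q+2(\sqrt{p_G}-\sqrt q)^2$ in (13) gives $U\le CT(1+LT/n)\le CT$. Hence

$$\mathcal K_1\le\tfrac{(K'-1)L}2\ln\rho+CL\ln(2T/L)+C_1(K-K')L\ln(1/\xi).\tag{29}$$

Take $\xi=\zeta=\xi_n$ and $\mathcal K_0=(K-1)\lambda_nL$. The supremum in (14) is at most $e^{CL\ln\lambda_n}$. So with probability tending to one,

$$\Lambda_K\le(K-1+o(1))\lambda_nL\qquad\text{for all }K\le K_{\max}.\tag{30}$$

*Step 2: two clusters.* Let $K=2$ and $T\le LR$. Let $\bar P$ be $P$ divided by its mass, and write

$$\bar P=(1-w)g_{\mu'}+wg_{\mu'+\Delta}.$$

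Let $\mu$ be its mean vector, and put $h_0=\sqrt{T/n}+r$. Then $h(\bar P,g_0)\le h_0$ and $L^2h_0\to0$. By (28), $|\mu|\le Ch_0$, and therefore $h(\bar P,g_\mu)\le Ch_0$.

For a set $I$ of four variables put $\Delta^I=\prod_{l\in I}\Delta_l$, and let

$$\phi=\sum_{|I|=4}\Delta^I\prod_{l\in I}(x^l-\mu_l),\qquad\Xi=\sum_{|I|=4}(\Delta^I)^2.$$

Under $g_\mu$, the function $\phi$ is centered with variance at most $\Xi$, and $\|\phi\|_\infty\le16L^2\sqrt\Xi$. Moreover

$$\mathbb E_{\bar P}\phi=\big((1-w)w^4+w(1-w)^4\big)\Xi\ge\tfrac14w(1-w)\Xi.$$

So (28) gives $w(1-w)\sqrt\Xi\le Ch_0$.

Since $|\Delta_l|\le2$, we have $\Xi\ge c|\Delta|^8$ whenever $|\Delta|^2\ge24$. Also $\rho\le C(1+|\Delta|^2)$. If $\rho$ exceeds a large constant $\rho_0$, it follows that $w(1-w)|\Delta|^2\le Ch_0/\rho$. Hence

$$\mathbb E_{\bar P}u\le r\big(|\mu|^2+w(1-w)|\Delta|^2\big)+Ch_0\|u'\|_\infty\le rh_0\big(C/\rho+o(1)\big).\tag{31}$$

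Increasing $\rho_0$ if necessary, we get $n\mathbb E_{\bar P}u\le(T+\lambda_nL)/100$. Markov's inequality, applied to $\prod_i(1+u(X_i))$, then gives

$$P^{\otimes n}(\mathcal E)\le\bar P^{\otimes n}(\mathcal E)\le\exp(-1.44\lambda_nL+T/100)\qquad(\rho>\rho_0).$$

Now use (14) and (29) with $\xi=1/20$, $\zeta=1/40$ and $\mathcal K_0=0$. Points with $\rho\le\rho_0$ contribute at most $e^{CL}$. For the other points, $\frac12\ln\rho\le\lambda_n$. The logarithm of their contribution is therefore at most

$$1.05\lambda_nL+CL\ln(2T/L)-T/40+0.85\,(-1.44\lambda_nL+T/100)\le CL.$$

Thus $Y_2\le CL$ with probability tending to one. Since $\Lambda_2\ge0$, this gives

$$\Lambda_2\le CL,\qquad h^2(P_0,\widehat P_2)\le CL/n.\tag{32}$$

*Step 3: the selected model.* On $\mathcal E$, (30) and (32) give

$$\Lambda_2-\Lambda_1\le1.56\lambda_nL,\qquad\Lambda_K-\Lambda_1\le(K+0.56)\lambda_nL\le1.78(K-1)\lambda_nL\quad(K\ge3).$$

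So $\widehat K(\lambda)=1$ for all $\lambda\ge1.8\lambda_n$. By Theorem 2(i), a jump exists and every jump satisfies $\widehat\lambda\ge\lambda_n-C$. Hence $\widehat K(2\widehat\lambda)=1$.

It remains to bound the loss in $\mathcal M_1$ from below. Let $g_\mu$ be a product distribution with $h(g_\mu,P_0)\le r$. As in Step 2, $|\mu|\le Cr$, and the first inequality in (31) gives $\mathbb E_{g_\mu}u\le o(r^2)$. On the other hand, $\mathbb E_{P_0}u=r^2$ and $\mathbb E_{P_0}u^2\le2r^2$. By (28), $h(g_\mu,P_0)\ge r/4$. Therefore

$$h^2(P_0,\widehat P_1)\ge\frac{r^2}{16}\ge c\,\frac{L\ln\ln n}n.\qquad∎$$
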